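\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{An elementary proof of the universal gradient estimate for the
Hamilton--Jacobi parabolic equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bidaut-V\'eron states that every nonnegative classical solution of
\[
u_t-\nu\Delta u+|\nabla u|^q=0,\qquad q>1,
\]
in $\R^N\times(0,T)$ satisfies, whatever its behaviour at infinity,
\[
|\nabla u|^q\leq\frac{1}{q-1}\,\frac{u}{t}.
\]
We prove it by comparing a difference quotient of $u$ with one explicit barrier
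in a ball. The argument uses only convexity and the signs of the derivatives at
a maximum point. It needs no preliminary bound on $u$ or $\nabla u$, and the
equation is never differentiated. It also gives an interior estimate, in any
domain, with the same leading constant.

\bigskip
\noindent\textbf{A.M.S. Subject Classification} 35K55, 35B45, 35B50, 35F21
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

This note is concerned with the \textit{nonnegative} solutions of
\begin{equation}\label{eq}
u_t-\nu\Delta u+|\nabla u|^q=0
\end{equation}
in $Q_{\Omega,T}=\Omega\times(0,T)$, where $\Omega$ is a domain of $\R^N$,
$0<T\leq\infty$, $q>1$ and $\nu\in(0,1]$. We write $q'=q/(q-1)$. Our aim is a
short proof of the estimate
\begin{equation}\label{univ}
|\nabla u(x,t)|^q\leq\frac{1}{q-1}\,\frac{u(x,t)}{t}
\qquad\text{in }Q_{\R^N,T},
\end{equation}
with nothing assumed on $u$ as $t\to0$ or as $|x|\to\infty$.

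\medskip
We begin with the earlier work. Gradient bounds of order $t^{-1/q}$ go back to
Lions \cite{Li}. For bounded solutions, \eqref{univ} is due to Benachour and
Lauren\c{c}ot \cite{BeLa}, who applied Bernstein's method to $u^{1/q'}$; see
also \cite{GiGuKe}. When $q=2$ it is Hamilton's inequality \cite{Ha} for the
bounded solution $e^{-u/\nu}$ of the heat equation, extended to noncompact
manifolds by Kotschwar \cite{Ko}.

For arbitrary nonnegative solutions, \eqref{univ} is the main theorem of
Bidaut-V\'eron \cite{BV}. Her proof has three stages. Supersolutions in annuli
and a dyadic iteration show that $u$ grows at most like $|x|^{q'}$. A localized
Bernstein computation then shows that $\nabla(u+\delta)^{1/q'}$, $\delta>0$, is
bounded at positive times. Finally, a maximum principle in $\R^N$ for operators
with a linearly growing drift gives the constant $1/(q-1)$.

Local gradient estimates were obtained by Souplet and Zhang \cite{SoZh}, and
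recently improved by Chabi and Souplet \cite[Theorem 8]{ChSo}, again by
Bernstein's method. For $\nu=1$ and a nonnegative classical solution in
$Q_{B_R,T}$, where $B_R=B(0,R)$, the latter result gives
\begin{equation}\label{cs}
|\nabla u|\leq C(N,q)\Big\{\frac{u}{R}
+\Big(\frac{u}{\min(R^2,t)}\Big)^{1/q}\Big\}
\qquad\text{in }Q_{B_{R/2},T}.
\end{equation}
As noted in \cite{ChSo}, this implies \eqref{univ} with a constant $C(N,q)$ in
place of $1/(q-1)$. Thus \eqref{cs} can replace the first two stages of
\cite{BV}, the third being still needed for the constant.

\subsection{Main results}

In Section \ref{sec3} we prove a \textit{local estimate whose leading term
already has the constant of} \eqref{univ}.

\begin{theorem}\label{local}
Let $q>1$. There exists $A=A(N,q)$ such that, for any nonnegative classical
solution $u$ of \eqref{eq} in $Q_{\Omega,T}$, any ball
$B(x,R)\subset\subset\Omega$ and any $t\in(0,T)$,
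\begin{equation}\label{loc}
|\nabla u(x,t)|\leq\Big(\frac{u(x,t)}{(q-1)t}\Big)^{\frac1q}
+\frac{A}{R}\,u(x,t)+\Big(\frac{\nu A}{R}\Big)^{\frac1{q-1}}.
\end{equation}
\end{theorem}

The right-hand side involves $u$ \textit{only at the point} $(x,t)$, so we can
let $R\to\infty$ without knowing how $u$ grows. In Section \ref{sec4} this gives
\cite[Theorem 1.2]{BV}:

\begin{theorem}[Bidaut-V\'eron]\label{main}
Let $q>1$. Estimate \eqref{univ} holds for every nonnegative classical solution
of \eqref{eq} in $Q_{\R^N,T}$. If $q\leq2$, it therefore holds for every
nonnegative weak solution.
\end{theorem}

For completeness we also derive the growth bound \cite[Theorem 1.3]{BV}.

\begin{corollary}[Bidaut-V\'eron]\label{growth}
Let $u$ be as in Theorem \ref{main}, with a trace $u_0$ in some ball
$B(x_0,2\eta)$. Then in $Q_{\R^N,T}$,
\[
u(x,t)\leq C(q)\,t^{-\frac1{q-1}}|x-x_0|^{q'}
+C(N,q,\eta)\Big(t^{-\frac1{q-1}}+t+\int_{B(x_0,\eta)}du_0\Big).
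\]
\end{corollary}

The proof of Theorem \ref{local} rests on the linearized operator $\cL$, for
which $\cL u=(q-1)|\nabla u|^q$. The obstacle to localization is that the drift
of $\cL$, of size $|\nabla u|^{q-1}$, acts on the cut-off. We localize by adding
$\psi(x)u$ to the expected bound for $|\nabla u|$, where $\psi$ blows up on
$\partial B_R$. This brings in the positive term $\psi\,\cL u$, which absorbs
the effect of the drift. The leading term of the barrier has no error to absorb,
and so it keeps its constant.

Several ingredients are classical. The computation for the leading term is a
form of those in \cite{BeLa,Ha}. Barriers that blow up on a sphere come from
Keller \cite{Ke} and Osserman \cite{Os}, and the shape of the last two terms of
\eqref{loc} is suggested by \cite{SoZh}. The use of increments instead of
derivatives is familiar from the weak Bernstein method \cite{Ba}. Our
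contribution is the additive barrier \eqref{bar}, which reduces the whole proof
to one comparison in a bounded cylinder.

\section{Classical and weak solutions}\label{sec2}

\begin{definition}
A nonnegative function $u$ is a \textbf{classical solution} of \eqref{eq} in
$Q_{\Omega,T}$ if $u\in C^{2,1}(Q_{\Omega,T})$ and \eqref{eq} holds pointwise.
It is a \textbf{weak solution} if
\[
u\in C((0,T);L^1_{loc}(\Omega))\cap L^1_{loc}((0,T);W^{1,1}_{loc}(\Omega)),
\qquad|\nabla u|^q\in L^1_{loc}(Q_{\Omega,T}),
\]
and \eqref{eq} holds in $\mathcal{D}'(Q_{\Omega,T})$. A nonnegative Radon
measure $u_0$ on an open set $\omega\subset\Omega$ is the \textbf{trace} of $u$
in $\omega$ if $\int u(\cdot,t)\varphi\,dx\to\int\varphi\,du_0$ as $t\to0$, for
all $\varphi\in C_c(\omega)$.
\end{definition}

As in \cite{BV}, the statement about weak solutions comes from the following
regularity result of Bidaut-V\'eron and Dao; see \cite[Theorem 2.9]{BiDao1} and
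\cite[Corollary 5.14]{BiDao2}.

\begin{theorem}\label{reg}
If $1<q\leq2$, every nonnegative weak solution of \eqref{eq} in $Q_{\Omega,T}$
is classical.
\end{theorem}

The value of $\nu$ is immaterial here, since $u(x,t)=\nu^{1/(q-1)}U(x,\nu t)$
reduces it to $1$. Theorem \ref{reg} is the only result we quote, and it plays
no part in the proof for classical solutions.

\section{Local estimate of the gradient}\label{sec3}

\subsection{A barrier for the linearized operator}

Given a classical solution $u$, we set
\[
\cL\varphi=\varphi_t-\nu\Delta\varphi
+q|\nabla u|^{q-2}\nabla u\cdot\nabla\varphi,
\]
the last term being $0$ where $\nabla u=0$. By \eqref{eq},
\begin{equation}\label{Lu}
\cL u=(q-1)|\nabla u|^q.
\end{equation}
If $v$ is another classical solution, the convexity of $p\mapsto|p|^q$ gives
\begin{equation}\label{conv}
\cL(v-u)=|\nabla u|^q+q|\nabla u|^{q-2}\nabla u\cdot(\nabla v-\nabla u)
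-|\nabla v|^q\leq0.
\end{equation}

\begin{lemma}\label{barrier}
There exists $A=A(N,q)\geq1$ with the following property. Let $u$ be a positive
classical solution of \eqref{eq} in $Q_{B_R,T}$, and set
\begin{equation}\label{bar}
V=\Big(\frac{u}{(q-1)t}\Big)^{\frac1q}+\psi u+(\nu\psi)^{\frac1{q-1}},
\qquad\psi(x)=\frac{AR}{R^2-|x|^2}.
\end{equation}
Then $\cL V>0$ at every point where $|\nabla u|\geq V$.
\end{lemma}

\begin{proof}
Put $g=|\nabla u|$ and $m=1/(q-1)$. Write $V=F+G$, where
\[
F=\Big(\frac{u}{(q-1)t}\Big)^{\frac1q},\qquad G=\psi u+\nu^m\psi^m.
\]
We work at a point where $g\geq V$. The three terms of $V$ are positive, so at
this point
\begin{equation}\label{three}
F\leq g,\qquad G\leq g,\qquad\nu\psi\leq g^{q-1}.
\end{equation}

\textbf{(i) The term $F$.} By the chain rule, \eqref{Lu} and \eqref{three},
\[
\cL F=\frac Fq\Big(\frac{\cL u}{u}-\frac1t\Big)
+\nu\,\frac{q-1}{q^2}\,\frac{Fg^2}{u^2}
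\geq\frac{(q-1)F}{qu}\,(g^q-F^q)\geq0.
\]

\textbf{(ii) The term $G$.} For $s>0$ we have
\[
\nabla(\psi^s)=\frac{2sx}{AR}\,\psi^{s+1},\qquad
\Delta(\psi^s)=\frac{2sN(R^2-|x|^2)+4s(s+1)|x|^2}{A^2R^2}\,\psi^{s+2}.
\]
Since $|x|<R$, $A\geq1$ and $\nu\psi\leq g^{q-1}$, there is $C=C(N,q)$ such
that, for $s=1$ and $s=m$,
\[
\cL(\psi^s)\geq-\nu\Delta(\psi^s)-qg^{q-1}|\nabla(\psi^s)|
\geq-\frac CA\,\psi^{s+1}g^{q-1}.
\]
In the same way,
$2\nu|\nabla\psi\cdot\nabla u|\leq\frac4A\nu\psi^2g\leq\frac4A\psi g^q$. Using
\eqref{Lu}, and then $G\leq g$, we find
\begin{align*}
\cL G&=\psi\,\cL u+u\,\cL\psi+\nu^m\cL(\psi^m)-2\nu\nabla\psi\cdot\nabla u\\
&\geq(q-1)\psi g^q-\frac CA\,\psi g^{q-1}G-\frac4A\,\psi g^q
\geq\Big(q-1-\frac{C+4}{A}\Big)\psi g^q.
\end{align*}
This is positive for $A=1+(C+4)/(q-1)$.
\end{proof}

\subsection{Comparison with a difference quotient}

\begin{proof}[Proof of Theorem \ref{local}]
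By translation, it suffices to prove \eqref{loc} at a point $(0,\tau)$, with
$\overline{B_R}\subset\Omega$ and $0<\tau<T$. We may assume that $u$ is a
positive classical solution in a neighbourhood of
$K=\overline{B_R}\times[0,\tau]$. Indeed $u(x,t+\delta)+\delta$ is such a
solution for $0<\delta<T-\tau$, and \eqref{loc} passes to the limit as
$\delta\to0$.

Fix a unit vector $e$ and $\varepsilon>0$. Since $\nabla u$ is uniformly
continuous near $K$, we can choose $h>0$ so small that
\[
w(x,t)=\frac{u(x+he,t)-u(x,t)}{h}
\]
is defined near $K$ and satisfies $|w-e\cdot\nabla u|\leq\varepsilon$ on $K$.
A translate of $u$ is a solution, so $\cL w\leq0$ by \eqref{conv}.

Let $V$ be given by \eqref{bar}. As $\min_Ku>0$, it tends to $\infty$ uniformly
as $t\to0$ or $|x|\to R$, while $w$ is bounded. Hence $w-V$ attains its maximum
over $B_R\times(0,\tau]$ at some point $P$. There
\[
(w-V)_t\geq0,\qquad\nabla(w-V)=0,\qquad\Delta(w-V)\leq0,
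\]
so that $\cL V(P)\leq\cL w(P)\leq0$. Lemma \ref{barrier} then forces
$|\nabla u(P)|<V(P)$. Consequently, in all of $B_R\times(0,\tau]$,
\[
e\cdot\nabla u-V\leq w(P)-V(P)+\varepsilon
\leq|\nabla u(P)|-V(P)+2\varepsilon<2\varepsilon.
\]
Since $e$ and $\varepsilon$ are arbitrary, $|\nabla u(0,\tau)|\leq V(0,\tau)$.
This is \eqref{loc}, because $\psi(0)=A/R$.
\end{proof}

\begin{remark}
Let $\nu=1$. By Young's inequality, $(u/R^2)^{1/q}\leq u/R+R^{-1/(q-1)}$. Hence
\eqref{cs} implies \eqref{loc} up to a factor $C(N,q)$, and it is more precise
where $u$ is small. What \eqref{loc} adds is the coefficient of the first term,
which is what Theorem \ref{main} requires.
\end{remark}

\section{Global estimates in $\R^N$}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
For a classical solution, fix $(x,t)$ and let $R\to\infty$ in \eqref{loc}. For
$q\leq2$, weak solutions are classical by Theorem \ref{reg}.
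\end{proof}

The passage from the gradient estimate to the growth bound follows \cite{BV}.

\begin{proof}[Proof of Corollary \ref{growth}]
Take $x_0=0$. By \eqref{univ}, $|\nabla(u+\delta)^{1/q'}|\leq C(q)t^{-1/q}$ for
every $\delta>0$. Integrating along a segment and letting $\delta\to0$, we get
\begin{equation}\label{two}
u(x,t)\leq C(q)\big(u(y,t)+t^{-\frac1{q-1}}|x-y|^{q'}\big),
\qquad x,y\in\R^N.
\end{equation}
Let $\xi\in C^1_c(B_\eta)$ satisfy $0\leq\xi\leq1$, $\xi=1$ on $B_{\eta/2}$ and
$|\nabla\xi|\leq3/\eta$. Since $\nu\leq1$ and $(q'-1)q=q'$, Young's inequality
gives
\[
\frac{d}{dt}\int u\,\xi^{q'}
=-\int|\nabla u|^q\xi^{q'}-\nu q'\int\xi^{q'-1}\nabla u\cdot\nabla\xi
\leq\int(q'|\nabla\xi|)^{q'}\leq C(N,q,\eta).
\]
We integrate over $(s,t)$ and let $s\to0$, to obtain
\[
\int_{B_{\eta/2}}u(y,t)\,dy\leq C(N,q,\eta)\,t+\int_{B_\eta}du_0.
\]
It remains to average \eqref{two} over $y\in B_{\eta/2}$.
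\end{proof}

\end{document}
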